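\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}
\let\leq\leqslant
\let\geq\geqslant

\title{The sharp phase transition for percolation on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christoph, Morawski and Wigderson showed that bond percolation on a finite graph with spectral radius $\lambda$ has its phase transition at $1/\lambda$. We prove sharp forms of their theorem. At $p=c/\lambda$ with $c>1$ there is a component of order at least $(\rho(c)-o(1))\lambda$, where $\rho(c)$ is the density of the Erd\H{o}s--R\'enyi giant, with failure probability exponentially small in $\lambda^2/\Delta$. Here $\Delta$ is the maximum degree. Both the constant and the order of the exponent are best possible. When $\lambda^2/\Delta$ is large there is also a cycle of length $\Omega(\lambda^2/\Delta)$, which gives a spectral form of the Krivelevich--Samotij conjecture. For $c<1$ we determine how large the components can be in terms of $\lambda$, $\Delta$ and the number of vertices, up to a constant factor in a wide range.
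\end{abstract}

\section{Introduction}
Given a graph $G$ and $p\in[0,1]$, the percolated graph $G_p$ contains each edge of $G$ independently with probability $p$. We write $L(G_p)$ for the order of its largest component. The model case is the complete graph. For $c>1$, let $\rho(c)$ be the positive solution of $\rho=1-e^{-c\rho}$. Erd\H{o}s and R\'enyi \cite{ER} proved that $L((K_n)_{c/n})$ is typically $(\rho(c)+o(1))n$ if $c>1$, and only $O(\log n)$ if $c<1$. By work of Bollob\'as \cite{Bol} and \L uczak \cite{Luc90}, the giant component is present as soon as $(c-1)^3n\to\infty$.

For other graphs, the role of $n$ is played by the spectral radius $\lambda(G)$, the largest eigenvalue of the adjacency matrix. This was shown for dense graphs by Bollob\'as, Borgs, Chayes and Riordan \cite{BBCR}, and for some sparser ones by Chung, Horn and Lu \cite{CHL}. The supercritical phase of regular graphs was treated by Krivelevich and Sudakov \cite{KSu}, and spectral upper bounds on $L(G_p)$ were given by Lemonnier, Scaman and Vayatis \cite{LSV}. Recently, Christoph, Morawski and Wigderson covered all finite graphs. Their results involve the maximum degree $\Delta(G)$ through the ratio
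\[
 \kappa(G)=\lambda(G)^2/\Delta(G)\in[1,\lambda(G)].
\]

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CMW}}]\label{thm:CMW}
Let $\eps,\delta>0$ and let $G$ be a graph.
\begin{enumerate}[label={\rm\bf\Roman*}]
\item \textnormal{(Supercritical phase).} Let $p\geq(1+\eps)/\lambda(G)$. Then $L(G_p)=\Omega_{\eps,\delta}(\lambda(G))$ with probability at least $1-\delta$, and $L(G_p)=\Omega_\eps(\lambda(G))$ with probability $1-\exp(-\Omega_\eps(\sqrt{\kappa(G)}))$.
\item \textnormal{(Subcritical phase).} Let $p\leq(1-\eps)/\lambda(G)$. Then $L(G_p)=O_{\eps,\delta}(\sqrt{|G|})$ with probability at least $1-\delta$, and $L(G_p)=O_\eps(\sqrt{|G|/\kappa(G)}\log|G|)$ with probability tending to $1$ as $|G|\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Main results: sharp bounds in both phases}
Theorem~\ref{thm:CMW} locates the transition, but does not say how large the giant component must be. Our main theorem says that the complete graph is asymptotically the worst case.

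\begin{theorem}\label{thm:giant}
Let $c>1$, $0<\eta<1$ and $\rho=\rho(c)$. There is $a=a(c,\eta)>0$ such that the following holds for every graph $G$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $p\geq c/\lambda(G)$, then
\[
 \Pr\bigl[L(G_p)\leq(1-\eta)\rho\lambda(G)\bigr]\leq\min\Bigl\{e^{-a\kappa(G)},\ 2e^{-(\eta\rho)^3\kappa(G)/13000}\Bigr\}.
\]
\item If $G$ has average degree $d\geq8400\eta^{-3}\rho^{-2}$ and $p\geq c/d$, then
\[
 \Pr\bigl[L(G_p)\leq(1-\eta)\rho d\bigr]\leq e^{-(\eta\rho)^3|G|/1000}.
\]
\end{enumerate}
\end{theorem}

\noindent The constant $\rho(c)$ is optimal for every $c$, as $G=K_n$ shows. For comparison, $\rho(1+\eps)\sim2\eps$, while the proof in \cite{CMW} gives $\eps/24$. The second bound in (a) is uniform in $c$ and tends to zero whenever $\rho^3\kappa(G)\to\infty$. For $K_n$, this is the entire supercritical regime.

Our next result concerns long cycles. Krivelevich and Samotij \cite{KSa} conjectured that if $G$ has large average degree $d$ and $p\geq(1+\eps)/d$, then $G_p$ typically has a cycle of length $\Omega_\eps(d)$. The conjecture was repeated in \cite{CMW} and has just been proved by Hou and Yin \cite{HY}. We show that long cycles already appear at the spectral threshold. Under the average degree assumption we also obtain the length $\Omega(\eps^2d)$, which is the true order for $K_n$ \cite{Luc91}.

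\begin{theorem}\label{thm:cycle}
There is an absolute constant $a>0$ such that the following holds for every $0<\eps\leq1$, every integer $\ell\geq2$ and every graph $G$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $p\geq(1+\eps)/\lambda(G)$ and $\ell\leq a\eps^4\kappa(G)$, then $G_p$ has a cycle of length more than $\ell$ with probability at least $1-e^{-a\eps^3\kappa(G)}$.
\item If $G$ has average degree $d$, $p\geq(1+\eps)/d$ and $\ell\leq\eps^2d/96$, then $G_p$ has a cycle of length more than $\ell$ with probability at least $1-e^{-\eps^3|G|/288}$.
\end{enumerate}
\end{theorem}

If $\kappa(G)$ is bounded, then $L(G_p)$ need not be concentrated, and one must trade size against probability. For fixed $\eps$, the proofs in \cite{CMW} give constants of order $\log^{-3}(1/\delta)$ and $\delta^{-1/2}$ in the two parts of Theorem~\ref{thm:CMW}. The correct orders are $1/\log(1/\delta)$ and $\sqrt{\log(1/\delta)}$.

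\begin{theorem}\label{thm:tails}
There is an absolute constant $a>0$ such that the following holds for every $0<\eps\leq1$, every $t>0$ and every graph $G$.
\begin{enumerate}[label={\rm\bf\Roman*}]
\item \textnormal{(Supercritical phase).} If $p\geq(1+\eps)/\lambda(G)$, then $\Pr[L(G_p)<\eps\lambda(G)/t]\leq2e^{-at}$.
\item \textnormal{(Subcritical phase).} If $p\leq(1-\eps)/\lambda(G)$, then $\Pr[L(G_p)\geq\sqrt{t|G|/\eps}\,]\leq2e^{-t/2}$.
\end{enumerate}
\end{theorem}

The remaining optimality claims come from $K_{s,n}$ with $s$ fixed and $n\to\infty$, the example used in \cite{CMW}. It has $\lambda=\sqrt{sn}$, $\kappa=s$ and no cycle longer than $2s$, so the length in Theorem~\ref{thm:cycle}(a) has the right order for fixed $\eps$. At $p=c/\lambda$, each vertex on the small side has $(c+o(1))\lambda/s$ neighbours. Pairs of such vertices are linked by a common neighbour with probability $1-e^{-c^2/s}+o(1)$, asymptotically independently. With probability $e^{-O_c(s)}$ there are no links, which matches the dependence on $\kappa$ in Theorem~\ref{thm:giant}(a) and on $t$ in Theorem~\ref{thm:tails}(I). By Cayley's formula, with probability $e^{-O_c(s)}$ the links form a spanning tree. Then $L\sim c\sqrt{sn}$, which matches Theorem~\ref{thm:tails}(II).

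Finally, \cite[Question 5.2]{CMW} asks for the tight subcritical bound given $\lambda(G)$ and $\Delta(G)$. If $p\Delta(G)\leq1-\delta$, comparison with a branching process gives $O_\delta(\log|G|)$. For $p\Delta(G)\geq1+\delta$ the answer is a power of $|G|/\kappa(G)$ with an explicit exponent below $1/2$.

\begin{theorem}\label{thm:sub}
For all $0<c<1$ and $\delta>0$ there is $C>0$ such that the following holds. Let $\lambda,\Delta,n>0$ satisfy $(1+\delta)\lambda/c\leq\Delta\leq\min\{\lambda^2,n\}$, and put
\[
 p=\frac c\lambda,\qquad\kappa=\frac{\lambda^2}\Delta,\qquad\alpha=\frac12\left(1-\frac{\arccosh(1/c)}{\arccosh(\Delta/\lambda)}\right).
\]
Let $\mathcal G$ be the class of graphs with $|G|\leq n$, $\lambda(G)\leq\lambda$ and $\Delta(G)\leq\Delta$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For all $G\in\mathcal G$ and $t\geq1$, we have $\Pr[L(G_p)\geq C(n/\kappa)^\alpha(\log\kappa+t)]\leq e^{-t}$.
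\item If $n\geq C$ and $\kappa\geq\log^2n$, then some $G\in\mathcal G$ has $\E L(G_p)\geq C^{-1}(n/\kappa)^\alpha\log\kappa$.
\end{enumerate}
\end{theorem}

After fixing notation and sketching the arguments, we collect our tools on weight vectors in Section~\ref{sec:prelim}. Section~\ref{sec:component} contains the estimate behind the sharp constant. The four theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} describes what remains open.

\subsection{Notation}
Graphs are finite and simple, $|G|$ is the number of vertices, and $A_G$ (or $A$) is the adjacency matrix. We write $N(x)$ and $d(x)$ for the neighbourhood and degree of $x$. For a vector $f$ we write $\|f\|$ for its Euclidean norm, $Af(x)$ for $(Af)(x)$, and $f(S)$ for $\sum_{x\in S}f(x)$. Products of vectors and inequalities between them are taken coordinatewise, and $z_+=\max\{z,0\}$.

The edges of $G_p$ are called \emph{open}. To \emph{explore} from $v$ is to start with the set $\{v\}$ and repeatedly query a new edge leaving the current set, adding its other end if it is open. The answers are independent $\mathrm{Ber}(p)$ variables.

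\subsection{Proof outline}
As in \cite{CMW}, and earlier in \cite{Lyons}, we weight the vertices by a vector $w$ with $Aw\approx\lambda w$. The constant $\rho(c)$ has a simple heuristic explanation. A vertex with $b$ neighbours in a component $C$ should belong to $C$ with probability about $1-e^{-pb}\geq b(1-e^{-p|C|})/|C|$. Summing against $w$ suggests that $|C|\geq\lambda(1-e^{-p|C|})$, that is, $|C|\geq\rho(c)\lambda$. The flaw is that a vertex may have many neighbours in $C$ only because they are attached through it. We show by a switching argument that this effect is small, and turn the heuristic into an exponential inequality by a change of measure.

The second idea is to choose $w$ as the maximiser of a penalised quadratic form. The maximum serves as a potential, which drops only slightly when a component is removed, so the failure probability can be bounded by induction. For cycles we re-optimise the form during a depth-first search. The use of depth-first search and of long chords of its tree follows \cite{KSu,KSa,Riordan}.

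\section{Preliminaries}\label{sec:prelim}
\subsection{Two basic estimates}
The two lemmas in this subsection are essentially contained in \cite[Section 2]{CMW}. A \emph{Perron vector} is a nonzero $w\geq0$ with $Aw=\lambda(G)w$.

\begin{lemma}[Spectral estimates]\label{lem:spectral}
Let $G$ have spectral radius $\lambda>0$, maximum degree $\Delta$ and Perron vector $w$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\lambda^2w(x)^2\leq d(x)\|w\|^2$ for all $x$. In particular, $\|w\|^2\geq\kappa(G)$ if $\max w=1$.
\item $\lambda(G-D)\geq\lambda-2\lambda\sum_{x\in D}w(x)^2/\|w\|^2$ for all $D\subseteq V(G)$.
\item $A^kf(x)\leq\sqrt\Delta\,\lambda^{k-1}\|f\|$ and $(A^k)_{xy}\leq\Delta\lambda^{k-2}$ for all $k\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The row of $A$ indexed by $x$ has norm $\sqrt{d(x)}$, and $A$ has operator norm $\lambda\leq\Delta$. So (a) and (c) follow from the Cauchy--Schwarz inequality. For (b), setting $w$ to zero on $D$ lowers $\langle w,Aw\rangle$ by at most $2\lambda\sum_{x\in D}w(x)^2$ and does not increase $\|w\|$.
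\end{proof}

\begin{lemma}[Weighted queries]\label{lem:mart}
Suppose that each query of an exploration is given a weight in $[0,1]$, determined by the earlier answers. Let $Q$ be the total weight of all queries and $Y$ that of the successful ones. Then $\E\exp(a(1-a)pQ-aY)\leq1$ for $0\leq a\leq1$.
\end{lemma}
\begin{proof}
For $q\in[0,1]$ we have $1-p+pe^{-aq}\leq e^{-a(1-a)pq}$, so the exponential is a supermartingale.
\end{proof}

\subsection{Updating a weight vector}\label{sec:update}
For Theorem~\ref{thm:cycle}(a) we need a weight vector that keeps expanding while visited vertices are deleted. The weights may have very different orders of magnitude, so we delete vertices in batches of comparable weight.

Let $P$ be a symmetric nonnegative matrix indexed by $V$, and let $w\in(0,1]^V$ satisfy $Pw\leq2w$. Fix $\delta>0$ and a positive integer $N$. For $M\subseteq V$, put
\[
 F_M(f)=\langle f,Pf\rangle-\|f\|^2-4\delta\langle w,f\rangle+2\sum_{x\in M}w(x)Pf(x).
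\]
Call $(f,M)$ \emph{stable} if $0\leq f\leq w$ and $f$ maximises $F_M$ on $\{h:0\leq h\leq f\}$. Enlarging $M$ preserves stability, since it adds an increasing function to $F_M$. Differentiating shows that a stable pair satisfies
\begin{equation}\label{eq:stable}
 Pf(x)\geq f(x)+2\delta w(x)-\sum_{y\in M}P_{xy}w(y)\qquad\text{whenever }f(x)>0.
\end{equation}

The \emph{class} of $x$ is the number $\sigma\in\{1,\frac12,\frac14,\dots\}$ with $\sigma/2<w(x)\leq\sigma$. The \emph{update procedure} starts from a stable pair $(f_0,M_0)$ and an empty \emph{buffer}. At all times, $M$ is the union of $M_0$ and the buffer. Distinct vertices $x_1,x_2,\ldots\notin M_0$ are \emph{fed} to the procedure. At step $i$ we add $x_i$ to the buffer. If the buffer now has $N$ vertices of one class, we \emph{flush} them: we remove them from the buffer, and let $f_i$ maximise $F_M$ among the vectors $0\leq h\leq f_{i-1}$ that vanish on them. Otherwise $f_i=f_{i-1}$. The current pair is always stable.

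\begin{lemma}[Updates lose little weight]\label{lem:update}
Feed $x_1,\dots,x_k$ to the procedure. Let $I\subseteq\{1,\dots,k\}$, and for $i\in I$ let $i\leq t_i\leq k$. Suppose that no step lies in more than $\ell$ of the intervals $[i,t_i]$, where $\ell\leq\delta^2N/6144$. Then
\[
 \sum_{i\in I}\bigl(Pf_{i-1}(x_i)-Pf_{t_i}(x_i)\bigr)\leq\frac\delta4W,\qquad\text{where }W=\sum_{i=1}^kw(x_i).
\]
\end{lemma}
\begin{proof}
Let $M_i$ be the set $M$ after step $i$, and follow the value $F_M(f)$ through steps $r+1,\dots,t$. Adding $x_i$ raises it by $2w(x_i)Pf_{i-1}(x_i)$. Removing $z$ from $M$ lowers it by at most $4w(z)^2$, setting $f(z)=0$ lowers it by at most $8w(z)^2$, and re-maximising does not lower it. On the other hand,
\[
 F_{M_t}(f_t)\leq F_{M_r}(f_t)+2\sum_{r<i\leq t}w(x_i)Pf_t(x_i),
\]
and $F_{M_r}(f_t)\leq F_{M_r}(f_r)$ by stability. Therefore
\begin{equation}\label{eq:interval}
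 \sum_{r<i\leq t}2w(x_i)\bigl(Pf_{i-1}(x_i)-Pf_t(x_i)\bigr)\leq12\sum_zw(z)^2,
\end{equation}
where $z$ runs over the vertices flushed in these steps. All terms on the left are nonnegative.

Put $\Lambda=192/\delta$. If $i\in I$ and $x_i$ has class $\sigma$, call $i$ \emph{disturbed} if some class $\tau\geq\sigma/\Lambda$ is flushed during $[i,t_i]$. A flush of class $\tau$ removes weight at least $N\tau/2$. It disturbs at most $\ell$ indices, each contributing at most $2\Lambda\tau$ to our sum. So the disturbed indices contribute at most $4\Lambda\ell W/N\leq\delta W/8$.

Now fix $\sigma$. The flushes of classes at least $\sigma/\Lambda$ cut the other steps into runs, and the interval of an undisturbed index of class $\sigma$ lies within one run. Applying \eqref{eq:interval} to each run, we see that these indices contribute at most $(12/\sigma)\sum w(z)^2$, summed over the fed vertices with $w(z)<\sigma/\Lambda$. The sum of this over $\sigma$ is at most $24W/\Lambda=\delta W/8$.
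\end{proof}

\subsection{Counting walks in the subcritical regime}
In this subsection we use the notation of Theorem~\ref{thm:sub}, and implicit constants depend only on $c$ and $\delta$. Put
\[
 \theta_0=\arccosh(1/c),\qquad\theta=\arccosh(\Delta/\lambda),\qquad\sigma=\theta_0/\theta,\qquad q=1/\alpha=2/(1-\sigma).
\]
Since $\cosh\theta\geq(1+\delta)\cosh\theta_0$, we have $2<q=O(1)$ and $e^{\theta(q-2)}=e^{q\theta_0}=O(1)$. As in \cite[Lemma 2.4]{CMW}, we weight a vertex by a count of walks, namely $u=\sum_{k\geq0}(pA)^k\one$. Thus $u=\one+pAu$. We bound all level sets of $u$, using an inequality of Stroock--Varopoulos type.

\begin{lemma}[Level sets of the walk count]\label{lem:levels}
For $G\in\mathcal G$ there is $\chi=O((n/\kappa)^\alpha)$ such that $u\leq\chi$ and $\sum_{x:u(x)\geq t}u(x)^2\leq\kappa t^2(\chi/t)^q$ for all $t>0$.
\end{lemma}
\begin{proof}
The function $z\mapsto\cosh(\sigma\arccosh z)$ is concave, because $\sinh(\sigma s)/\sinh s$ decreases. Its tangent at $z=\cosh\theta$ gives
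\[
 \cosh(\sigma s)\leq a_1\cosh s+a_0,\qquad\text{where }a_1=\frac{\sigma\sinh\theta_0}{\sinh\theta}\in(0,1)\text{ and }p(a_1\Delta+a_0\lambda)=1.
\]
As $\tanh(z/2)/z$ is strictly decreasing, we have
\[
 a_0+a_1-1=\theta_0\sinh\theta_0\left(\frac{\tanh(\theta_0/2)}{\theta_0}-\frac{\tanh(\theta/2)}\theta\right)=\Omega(1),
\]
and in particular $a_0>0$. For $s\geq\theta$ we also have $\cosh(\sigma s)\geq\cosh\theta_0\cosh(\sigma(s-\theta))$. So for some $\gamma=\Omega(1)$ and all $s\geq0$,
\[
 (1+\gamma)\cosh(\sigma(s-\theta)_+)\leq a_1\cosh s+a_0.
\]

Fix $t>0$. Let $\bar u=\min\{u,t\}$, $g=u\bar u^{q-2}$, $h=\sqrt{ug}$ and $X=\{x:u(x)\geq e^\theta t\}$. For an edge $xy$ with $u(x)\geq u(y)$, put $s=\log(h(x)/h(y))$ and $s'=\frac q2\log(\bar u(x)/\bar u(y))$. Then $0\leq s'\leq s$, and $s'\leq(s-\theta)_+$ if $x\in X$. Hence
\[
 g(x)u(y)+g(y)u(x)=2h(x)h(y)\cosh(\sigma s')\leq a_1\bigl(h(x)^2+h(y)^2\bigr)+2a_0h(x)h(y),
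\]
with a factor $1+\gamma$ to spare if the edge meets $X$. Summing over the edges gives
\[
 \langle g,pAu\rangle+\gamma\sum_{x\in X}g(x)\,pAu(x)\leq p(a_1\Delta+a_0\lambda)\|h\|^2=\langle g,u\rangle.
\]
Since $pAu=u-\one$ and $g\leq u^{q-1}$, it follows that $t^{q-2}\sum_{x\in X}u(x)^2\leq(1+1/\gamma)\sum_xu(x)^{q-1}$. As $e^{\theta(q-2)}=O(1)$, we conclude that
\[
 Z:=\sup_{t>0}\ t^{q-2}\sum_{x:u(x)\geq t}u(x)^2=O\Bigl(\sum_xu(x)^{q-1}\Bigr).
\]
At most $Zt^{-q}$ vertices have $u(x)\geq t$, so $\sum_xu(x)^{q-1}\leq nb^{q-1}+(q-1)Z/b$ for every $b>0$. Taking $b$ to be a large constant yields $Z=O(n)$.

Finally, let $t=u(x)=\max u$. If $t\geq2$, then $pAu(x)\geq t/2$, and the neighbours with $u(y)<t/(4\cosh\theta)$ contribute at most $t/4$ to this. The Cauchy--Schwarz inequality for the others gives $t^2=O(p^2\Delta Zt^{2-q})$, so $t^q=O(n/\kappa)$. This also holds if $t<2$, and the lemma follows.
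\end{proof}

\section{The connected component of a vertex}\label{sec:component}
In this section we make the heuristic from the outline precise. Let $H$ be a graph, let $v\in V(H)$ and $0<p<1$, and let $\cC$ be the vertex set of the component of $v$ in $H_p$. For a vector $u$ and a set $C$, write $W_u(C)=p\sum_{x\in C}A_Hu(x)$.

\begin{lemma}[Small components expand little]\label{lem:component}
Let $0\leq u\leq w\leq1$ be vectors with $u(y)\leq Bw(x)$ whenever $x$ and $y$ are adjacent in $H$. Let $a,m>0$, let $J$ be a positive integer, and put
\[
 \phi=\frac{pm}{1-e^{-pm}},\qquad\xi=p\Bigl(JB+\frac mJ\Bigr).
\]
Then for every family $\mathcal U$ of vertex sets that is closed under taking supersets,
\[
 \E\Bigl[\one_{\{\cC\in\mathcal U,\ |\cC|\leq m\}}\exp\Bigl(a\bigl((1-\tfrac a2)W_u(\cC)-\phi u(\cC)-\xi w(\cC)\bigr)\Bigr)\Bigr]\leq\Pr[\cC\in\mathcal U].
\]
\end{lemma}

The error term $\xi$ accounts for cut vertices. In a connected graph containing $v$, we say that $y\notin\{v,x\}$ \emph{separates} $x$ if every path from $v$ to $x$ contains $y$.

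\begin{lemma}[Few edges jump over two separators]\label{lem:switch}
Suppose that $H$ is connected and $|H|\leq m$, and let $\Gamma$ be $H_p$ conditioned on being connected. For $z\neq v$, let $N_z$ count the pairs $(x,y)$ with $xy\in E(H)$ such that, in $\Gamma$, $y$ separates $z$ and $z$ separates $x$. Then $\E N_z\leq m$.
\end{lemma}
\begin{proof}
For a connected spanning subgraph $\Gamma'$, let $R$ be the component of $v$ in $\Gamma'-z$, and let $D$ be the number of edges of $\Gamma'$ from $z$ to $R$. If $(x,y)$ is counted by $N_z$ in $\Gamma$, then $xy\notin E(\Gamma)$. We map $(\Gamma,x,y)$ to $\Gamma'=\Gamma+xy$, whose probability is at least $p$ times that of $\Gamma$.

Fix $\Gamma'$. In any preimage, $xy$ is a bridge of $R$, with $x$ on the side $X$ not containing $v$. Both sides contain a $\Gamma'$-neighbour of $z$, so $D\geq2$. The sets $X_1,X_2$ of two different preimages are disjoint or strictly nested. If $X_2\subsetneq X_1$, then $y_2\in X_1$, and $\Gamma'-x_2y_2$ has a path from $v$ to $z$ that avoids $X_1$. This is impossible, as $y_2$ separates $z$ in that graph. So the sets are disjoint, and $\Gamma'$ has at most $D\one_{\{D\geq2\}}$ preimages. Thus $\E N_z\leq\E[D\one_{\{D\geq2\}}]/p$.

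Given all edges except those from $z$ to $R$, the variable $D$ is $\mathrm{Bin}(b,p)$ conditioned to be positive, for some $b\leq m$. The conditional mean of $D\one_{\{D\geq2\}}$ is therefore
\[
 pb\cdot\frac{1-(1-p)^{b-1}}{1-(1-p)^b}\leq pm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:component}]
We use the standard passage to directed percolation (see e.g.\ \cite{Karp}). Replace each edge by two opposite arcs, keep each arc independently with probability $p$, and let $\cC$ now be the set of vertices reachable from $v$. For $y\neq v$, let $R_y$ be the set of vertices reachable from $v$ without visiting $y$. For each $y$, the pair $(R_y,\cC)$ has the same law in the directed and undirected models. Indeed, in both it is produced by the exploration that queries an edge into $y$ only when no other query is available.

Fix a possible value $C$ of $\cC$ with $|C|\leq m$. Let $X$ be the sum of $u(y)$ over all open arcs $x\to y$ with $x\in C$. We claim that
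\begin{equation}\label{eq:mean}
 \E[X\mid\cC=C]\leq\phi u(C)+\xi w(C).
\end{equation}
On this event no open arc leaves $C$, and the mean number of open arcs from $C$ to $v$ is at most $pm\leq\phi$. For $y\in C\setminus\{v\}$, condition also on all arcs not ending at $y$. These determine $R_y$, and the only remaining condition is that one of the $b=|N(y)\cap R_y|\leq m$ arcs from $R_y$ to $y$ is open. So the mean number of open arcs from $C$ to $y$ is
\[
 \frac{pb}{1-(1-p)^b}+p\,|N(y)\cap C\setminus R_y|\leq\phi+p\,|N(y)\cap C\setminus R_y|.
\]
We evaluate the mean of the last term in the undirected model, where the graph on $C$ is $H[C]_p$ conditioned on being connected. For $x\in C$, let $y_1^x,y_2^x,\dots$ be the $H$-neighbours of $x$ that separate $x$, in order of distance from $v$. Each of them separates all later ones. Since $1\leq\one_{\{j\leq J\}}+(j-1)/J$, we get
\[
 \sum_{y\in C\setminus\{v\}}u(y)|N(y)\cap C\setminus R_y|=\sum_{x\in C}\sum_ju(y_j^x)\leq JBw(C)+\frac1J\sum_{z\in C\setminus\{v\}}u(z)N_z.
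\]
Lemma~\ref{lem:switch} now gives \eqref{eq:mean}.

Consider the thinned model $\Pr'$, in which an arc into $y$ is open with probability $pe^{-au(y)}/Z_y\leq p$, where
\[
 Z_y=1-p+pe^{-au(y)}\leq\exp\bigl(-a(1-\tfrac a2)pu(y)\bigr).
\]
The event $\cC=C$ depends only on the arcs starting in $C$. Comparing their laws and using Jensen's inequality, we obtain
\[
 \frac{\Pr'[\cC=C]}{\Pr[\cC=C]}=\E[e^{-aX}\mid\cC=C]\prod_{x\in C}\prod_{y\in N(x)}Z_y^{-1}\geq\exp\bigl(a(1-\tfrac a2)W_u(C)-a\E[X\mid\cC=C]\bigr).
\]
Insert \eqref{eq:mean}, multiply by $\Pr[\cC=C]$ and sum over $C\in\mathcal U$ with $|C|\leq m$. The lemma follows because $\Pr'[\cC\in\mathcal U]\leq\Pr[\cC\in\mathcal U]$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
By monotonicity, we may always assume that $p$ equals the bound given in the statement.

\subsection{Proof of Theorem~\ref{thm:giant}}
Lemma~\ref{lem:component} needs adjacent vertices to have comparable weights. We arrange this by maximising a quadratic form in which unbalanced edges do not pay.

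Let $\lambda$ stand for $\lambda(G)$ in part (a) and for $d$ in part (b). The case $p=1$ is trivial, so let $p=c/\lambda<1$. Put
\[
 s=\frac{\eta\rho}{10},\qquad m=(1-\eta)\rho\lambda,\qquad B=\frac{\eta s\lambda}{42},\qquad J=\Bigl\lceil\frac{20}\eta\Bigr\rceil,\qquad\Delta_0=\frac{sB\lambda}2=\frac{\eta s^2\lambda^2}{84}.
\]
The function $z/(1-e^{-z})=\frac z2+\frac z2\coth\frac z2$ has derivative at least $1/2$ for $z>0$, and equals $c$ at $z=c\rho$. So in Lemma~\ref{lem:component} we have $\phi\leq c(1-5s)$. Also $\xi\leq cs$, and thus
\begin{equation}\label{eq:phixi}
 \phi+\xi\leq c(1-4s)\leq c(1-2s)^2.
\end{equation}

Given $S\subseteq V(G)$, write $\bar f=f\one_{V(G)\setminus S}$. For a spanning subgraph $H$ and $f\in[0,1]^{V(G)}$, define
\[
 F(H,f)=2p\sum_{xy\in E(H)}\left(f(x)f(y)-\frac{\bar f(x)^2+\bar f(y)^2}B\right)-c(1-2s)\|f\|^2.
\]
Let $\Phi_S(G)$ be the maximum of $F$, attained at $(H,w)$, and put $u=\bar w$. Every edge of $H$ contributes a nonnegative term, and decreasing a coordinate of $w$ cannot increase $F$. Therefore
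\begin{equation}\label{eq:opt}
 u(y)\leq Bw(x)\text{ for all }x,y\text{ adjacent in }H,\qquad\text{and}\qquad pA_Hw\geq c(1-2s)w.
\end{equation}
In the setting of (a), let $f$ be a Perron vector with maximum $1$. If all vertices outside $S$ have degree at most $\Delta_0$, then Lemma~\ref{lem:spectral}(a) gives
\begin{equation}\label{eq:test}
 \Phi_S(G)\geq F(G,f)\geq(2cs-2p\Delta_0/B)\|f\|^2\geq s\kappa(G).
\end{equation}

\begin{proof}[Proof of the explicit bounds]
Take $S=\emptyset$ and write $\Phi=\Phi_\emptyset$. Keeping all the numerical parameters fixed, we show by induction on $|G|$ that every graph $G$ satisfies
\begin{equation}\label{eq:potential}
 \Pr[L(G_p)\leq m]\leq e^{-s^2\Phi(G)}.
\end{equation}
This is trivial for the graph with no vertices. Otherwise take a maximiser $(H,w)$, and let $\cC$ be the component of any fixed vertex in $H_p$. Restricting $w$ shows that $\Phi(H-\cC)\geq\Phi(G)-2W_w(\cC)$. Given $\cC$, the graph $H_p-\cC$ is distributed as $(H-\cC)_p$. So by induction,
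\[
 \Pr[L(G_p)\leq m]\leq\Pr[L(H_p)\leq m]\leq e^{-s^2\Phi(G)}\,\E\bigl[\one_{\{|\cC|\leq m\}}e^{2s^2W_w(\cC)}\bigr].
\]
By \eqref{eq:phixi} and \eqref{eq:opt} we have $(\phi+\xi)w(\cC)\leq(1-2s)W_w(\cC)$. Hence Lemma~\ref{lem:component}, with $u=w$ and $a=2s$, bounds the expectation by $1$. This proves \eqref{eq:potential}.

In (b), the assumption on $d$ says that $B\geq2/s$. So $\Phi(G)\geq F(G,\one)\geq s|G|$, as required. In (a), if $\Delta(G)\leq\Delta_0$, then \eqref{eq:test} and \eqref{eq:potential} give the bound $e^{-s^3\kappa(G)}$. Otherwise $s^3\kappa(G)<8.4$, and the claimed bound $2e^{-s^3\kappa(G)/13}$ exceeds $1$.
\end{proof}

It remains to deal with graphs of bounded $\kappa$. We put the vertices of very large degree into $S$, and show that a small component always has a fair chance of containing one more of them.

\begin{proof}[Proof of the bound $e^{-a\kappa(G)}$]
Given the explicit bound, it suffices to show that $\pi=\Pr[L(G_p)>m]=\Omega(1)$, where constants now depend on $c$ and $\eta$. If $\lambda$ is bounded, a star with $\lceil\lambda\rceil$ edges is open with probability $\Omega(1)$. So we may assume that $\lambda$ is large.

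Let $S=\{x:d_G(x)>\Delta_0\}$ and take $(H,w)$ as above. The maximum is positive by \eqref{eq:test}, so by homogeneity $w(v)=1$ for some $v$. Let $\cC$ be its component in $H_p$, and let $P_j=\Pr[|\cC\cap S|\geq j]$. Let $Z$ be $p$ times the number of edges of $H$ between $\cC$ and $S\setminus\cC$. If $|\cC|\leq m$, then \eqref{eq:opt} and $pm\leq\phi$ give
\[
 W_u(\cC)\geq c(1-2s)w(\cC)-\phi\,w(\cC\cap S)-Z.
\]
By \eqref{eq:phixi} and $w(\cC)\geq1$, it follows that $(1-s)W_u(\cC)-\phi u(\cC)-\xi w(\cC)\geq s-Z$. So Lemma~\ref{lem:component} with $a=2s$ yields
\begin{equation}\label{eq:hub}
 \Pr\bigl[|\cC\cap S|\geq j,\ |\cC|\leq m,\ Z\leq s/2\bigr]\leq e^{-s^2}P_j.
\end{equation}

Let $R_y$ be the component of $v$ in $H_p-y$. If $y\notin C$ has $b$ neighbours in $C$ in the graph $H$, then
\[
 \Pr[R_y=C,\ y\in\cC]=\bigl((1-p)^{-b}-1\bigr)\Pr[\cC=C]\geq pb\Pr[\cC=C].
\]
Sum this over all $C$ with $|C\cap S|=j$ and all $y\in S\setminus C$. In any outcome, at most $j+1$ vertices $y\in(\cC\cap S)\setminus\{v\}$ satisfy $|R_y\cap S|=j$, since for the one farthest from $v$ the set $R_y$ contains all the others. Therefore $\E[Z\one_{\{|\cC\cap S|=j\}}]\leq(j+1)P_{j+1}$. With \eqref{eq:hub} and Markov's inequality, this gives
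\[
 (1-e^{-s^2})P_j\leq\pi+P_{j+1}+\frac{2(j+1)}sP_{j+1}.
\]
Iterating from $P_0=1$ up to $j_0=\lceil8\lambda^2/\Delta_0\rceil=O(1)$, we get $\pi+P_{j_0}=\Omega(1)$.

If $|\cC\cap S|\geq j_0$ and $L(G_p)\leq m$, then the exploration of $G_p\supseteq H_p$ from $v$ makes at least $j_0\Delta_0-m^2\geq7\lambda^2$ queries, of which at most $\lambda$ succeed. The Chernoff bound gives $P_{j_0}\leq\pi+e^{-\lambda}$, so $\pi=\Omega(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycle}}
In a depth-first search, we keep a stack of vertices that forms an open path. The top vertex queries its edges to undiscovered vertices one at a time. A newly discovered vertex is pushed onto the stack, and a vertex with nothing left to query is popped. We begin with part (b), where it suffices to follow a single potential.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}(b)]
Let $p=(1+\eps)/d$, $r=(1+\eps/2)/p$ and $T=6/\eps$. Run a depth-first search, pushing an arbitrary undiscovered vertex whenever the stack is empty. Let $U$ be the set of undiscovered vertices, and for $y\in U$ let $g(y)$ be the number of unqueried edges from $y$ to the stack. When $y$ is discovered, we also query those of these edges that miss the top $\ell$ vertices. There are at least $(g(y)-\ell)_+$ of them. If one is open we have a long cycle, and we stop with success. Define
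\[
 \Phi=\max_{f\in[0,1]^U}\Bigl(\langle f,A_{G[U]}f\rangle-r\|f\|^2+2T\sum_{y\in U}(g(y)-\ell)f(y)\Bigr).
\]
Let $M=\exp(-p\Phi/(2T^2))$ until success, and $M=0$ afterwards. We claim that $M$ is a supermartingale.

Consider a query $xy$ with $y\in U$. Let $f$ be the current maximiser, and put $t=f(y)$, $b=A_{G[U]}f(y)$ and $k=g(y)-\ell$. If the edge is closed, then $\Phi$ drops by at most $2Tt$. If it is open, then restricting $f$ to $U\setminus\{y\}$ shows that $\Phi$ changes by at least
\[
 2(T-t)b+rt^2-2Tkt\geq(2T-1)rt-2T^2k_+.
\]
This inequality is trivial for $t=0$. For $t>0$ it follows from the first-order condition $b\geq rt-Tk$. Since $(1-p)^{k_+}e^{pk_+}\leq1$, the step multiplies $M$ in expectation by at most
\[
 (1-p)e^{pt/T}+pe^{-zt},\qquad\text{where }z=\Bigl(1+\frac3T\Bigr)\frac{2T-1}{2T^2}\geq\frac1{T-1}.
\]
This expression is convex in $t$ and equals $1$ at $t=0$. At $t=1$ it is at most $(1-p+p/T)+p(1-1/T)=1$. Pushing a new root does not decrease $\Phi$, by the same calculation with $k<0$, and popping does not change $\Phi$. This proves the claim.

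If the search ends without success, then $U=\emptyset$ and $M=1$. Initially, $f=\one$ gives $p\Phi\geq(\eps/2-2Tp\ell)|G|\geq\eps|G|/4$. So the failure probability is at most $e^{-\eps^3|G|/288}$.
\end{proof}

For part (a) we use the update procedure. Lemma~\ref{lem:update} needs a short stack, so we cut the search tree into blocks of depth $\ell$, each of which deletes only nearby vertices. An edge to a distant visited vertex is then a loss for the search. However, it is also a chance to close a long cycle by sprinkling.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}(a)]
Write $\lambda,\Delta,\kappa$ for the parameters of $G$, and let $\delta=\eps/16$. It suffices to find the cycle in the union of two independent rounds of percolation, with probabilities $p=(1+8\delta)/\lambda$ and $p'=8\delta/\lambda$.

Let $w$ be a Perron vector with maximum $1$, and let $B=\Delta/(\delta\lambda)$. Let $H$ be the graph on $\{x:w(x)>0\}$ formed by the edges of $G$ whose ends have weights within a factor $B$. We use Section~\ref{sec:update} with $P=pA_H$ and $N=\lfloor\delta^2\kappa/64\rfloor$. If the constant $a$ is small enough, then $\ell\leq\delta^2N/6144$. The discarded edges contribute at most $2\Delta\|w\|^2/B=2\delta\lambda\|w\|^2$ to $\langle w,A_Gw\rangle$. Hence $\langle w,Pw\rangle\geq(1+5\delta)\|w\|^2$, and $F_\emptyset(w)\geq\delta\|w\|^2\geq\delta\kappa$. Summing over classes shows that any buffer $\mathcal B$ and any vertex $x$ satisfy
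\begin{equation}\label{eq:buffer}
 p\,w(N_H(x)\cap\mathcal B)\leq4pNBw(x)\leq\delta w(x)/8.
\end{equation}

For $U\subseteq V(H)$, let $\Phi(U)=\max\{F_\emptyset(f):0\leq f\leq w\one_U\}$. We show by induction on $|U|$ that
\begin{equation}\label{eq:cyclepot}
 \Pr[\text{the two rounds give no cycle of length more than }\ell\text{ in }H[U]]\leq e^{-\delta^2\Phi(U)/20}.
\end{equation}
This suffices, as $\Phi(V(H))\geq\delta\kappa$. We may assume that $\Phi(U)>0$. Let $f_*$ be a maximiser, and choose $v$ with $f_*(v)>0$.

\medskip\noindent\textbf{The search.}
We grow one depth-first search tree from $v$ in the first round. Each vertex whose depth is divisible by $\ell$ starts a \emph{block}, consisting of itself and its descendants fewer than $\ell$ levels below it. The blocks form a rooted tree. Each block runs its own copy of the update procedure. The root block starts from $(f_*,\emptyset)$, and any other block starts from the current stable pair of its parent, with a new empty buffer. A vertex is fed to its block when it is discovered. When the first vertex of a non-root block is popped, all vertices of that block are fed to the parent block.

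If $x$ is on top of the stack and $f$ is the current vector of its block, then $x$ may query any unqueried edge $xy\in E(H)$ with $y$ undiscovered and $f(y)>0$. This query has weight $f(y)$. If there is no such edge, $x$ is popped.

Let $D\subseteq U$ be the vertex set of the final tree. A \emph{long chord} is an edge of $H[D]$ whose ends are at distance at least $\ell$ in the tree. Let $X$ be the number of long chords, and let $k(x)$ be the number of them at $x$.

\medskip\noindent\textbf{The weight of the queries.}
For $x\in D$, let $f_x$ and $\hat f_x$ be the vectors of its block just before $x$ is fed and at the time $x$ is popped. At most $\ell$ vertices of a block are on the stack at once, and every vertex is fed at most twice. Applying Lemma~\ref{lem:update} to each block, with $I$ indexing its own vertices, gives
\begin{equation}\label{eq:loss}
 \sum_{x\in D}\bigl(Pf_x(x)-P\hat f_x(x)\bigr)\leq\delta w(D)/2.
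\end{equation}

At either of these two times, consider a discovered vertex $y\neq x$ at tree distance less than $\ell$ from $x$. It lies in the block $\beta$ of $x$, in the parent of $\beta$, or in a finished child of one of these two. So it has been fed to $\beta$ or to its parent, and not to any earlier ancestor of $\beta$. Thus either $y$ is in the buffer of $\beta$ or of its parent, or else $y\notin M$ and the current vector vanishes at $y$. All other discovered $H$-neighbours of $x$ are joined to it by long chords. Let $Q_x$ be the total weight queried from $x$. By \eqref{eq:stable} and \eqref{eq:buffer},
\begin{align*}
 Pf_x(x)&\geq f_x(x)+2\delta w(x)-\delta w(x)/4-pk(x),\\
 pQ_x&\geq P\hat f_x(x)-\delta w(x)/4-pk(x).
\end{align*}
For the second line, note that each neighbour $y$ still undiscovered when $x$ is popped has contributed at least $\hat f_x(y)$ to $Q_x$. In the notation of Lemma~\ref{lem:mart}, we have $Y=\sum_{x\neq v}f_x(x)\leq w(D)$. Summing over $x$ and using \eqref{eq:loss}, we get
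\[
 pQ\geq Y+\delta w(D)-4pX.
\]
Lemma~\ref{lem:mart} with parameter $\delta/2$, together with $2\delta p\leq p'$, now gives
\begin{equation}\label{eq:onetree}
 \E\exp\bigl(\delta^2w(D)/5-p'X\bigr)\leq1.
\end{equation}

\medskip\noindent\textbf{Closing a cycle.}
Condition on the search. With probability at least $1-e^{-p'X}$, some long chord is open in the second round and closes a cycle of length more than $\ell$. The edges inside $U\setminus D$ are independent of this, and setting $f_*$ to zero on $D$ shows that $\Phi(U\setminus D)\geq\Phi(U)-4w(D)$. By induction, the conditional failure probability is at most $\exp(-p'X-\delta^2\Phi(U)/20+\delta^2w(D)/5)$. So \eqref{eq:cyclepot} follows from \eqref{eq:onetree}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tails}}
In the supercritical phase, the point is that a set whose removal lowers the spectral radius a lot must have a large degree sum. Such a set is likely to have many neighbours in $G_p$.

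\begin{proof}[Proof of Theorem~\ref{thm:tails}(I)]
We may assume that $t\geq8$ and $\eps\lambda(G)/t>1$. Let $p=(1+\eps)/\lambda(G)$ and $m=\lceil\eps\lambda(G)/t\rceil\geq2$. Then $pm\leq1/2$ and $\lambda(G)-1/p-m\geq tm/8$. Keeping $p$ and $m$ fixed and putting $\beta=1/(5000m)$, it suffices to show that every graph $G$ satisfies
\[
 \Pr[L(G_p)<m]\leq\exp\bigl(-\beta(\lambda(G)-1/p-m)\bigr).
\]
We use induction on $|G|$, and may assume that $\lambda=\lambda(G)\geq1/p+m$. Take a Perron vector with $\|w\|^2=\lambda$, and let $b=w(v)=\max w$. Explore from $v$, giving a query to $y$ the weight $w(y)$. Let $D_i$ be the set found after $i$ queries, let $Q_i=\sum_{x\in D_i}w(x)^2$, and let $S_i$ be $w(D_i)$ minus $p$ times the weight queried so far. Both $S_i$ and $S_i^2-(1-p)Q_i$ are martingales.

Stop at the first time $\tau$ at which $S_\tau\leq0$, $|D_\tau|=m$ or $Q_\tau\geq12m$. We cannot run out of edges earlier, since the weight queried would then be at least $(\lambda-m)w(D_i)\geq w(D_i)/p$. Let $\mathcal E$ be the event that $D_\tau$ and its neighbours in $G_p$ number fewer than $m$ in total. Lemma~\ref{lem:spectral}(b) gives $\lambda(G-D_\tau)\geq\lambda-2Q_\tau$. Applying the induction hypothesis to $G-D_\tau$, we only need to prove that
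\begin{equation}\label{eq:step}
 \E[\one_{\mathcal E}e^{2\beta Q_\tau}]\leq1.
\end{equation}

By Lemma~\ref{lem:spectral}(a), the degrees in $D_\tau$ sum to at least $Q_\tau/p$. Continue the exploration along the edges that meet $D_\tau$. On $\mathcal E$, we make at least $Q_\tau/p-m^2\geq(Q_\tau-m)/p$ queries in all, and fewer than $m$ succeed. By the Chernoff bound,
\begin{equation}\label{eq:volume}
 \Pr[\mathcal E,\ Q_\tau\geq y]\leq e^{-y/3}\qquad\text{for }y\geq12m.
\end{equation}
If $b^2\geq12m$, then $Q_\tau=b^2$ and \eqref{eq:step} follows. So assume that $b^2<12m$, whence $Q_\tau\leq24m$.

Let $\pi=\Pr[S_\tau>0]$. Since $\E S_\tau=b$ and $S_\tau\leq mb$, we have $\pi\geq1/m$. Then \eqref{eq:volume} gives $1-\Pr[\mathcal E]\geq\pi-e^{-4m}\geq\pi/2$. Let $\tau'$ be the minimum of $\tau$ and the first time that $S_i\geq7\sqrt m$. The conditional variance of $S_\tau-S_{\tau'}$ is at most $24m$, so Chebyshev's inequality gives $\Pr[S_{\tau'}>0]\leq2\pi$. As $-pb\leq S_{\tau'}\leq11\sqrt m$, we obtain
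\[
 (1-p)\E Q_{\tau'}=\E S_{\tau'}^2-pb^2\leq242m\pi.
\]
Since $\tau'<\tau$ implies $S_{\tau'}>0$, it follows that $\E Q_\tau\leq484m\pi+48m\pi=532m\pi$. Hence the left side of \eqref{eq:step} is at most $1-\pi/2+4\beta\E Q_\tau\leq1$.
\end{proof}

In the subcritical phase, we extend the path count of \cite{CHL,CMW} to all even moments. The pairing step is analogous to Newman's Gaussian inequality for ferromagnets \cite{Newman}.

\begin{proof}[Proof of Theorem~\ref{thm:tails}(II)]
Any $2k$ vertices of a tree, repetitions allowed, can be paired so that the $k$ connecting paths are edge-disjoint: take a pairing of minimum total length. Edge-disjoint paths are open independently. The expected number of open oriented paths, including those of length zero, is at most $\sum_jp^j\langle\one,A^j\one\rangle\leq|G|/\eps$. Counting $2k$-tuples in a largest component therefore gives
\[
 \E\bigl[L(G_p)^{2k}\bigr]\leq(2k-1)!!\,(|G|/\eps)^k.
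\]
Thus $\E\cosh(zL(G_p))\leq\exp(z^2|G|/(2\eps))$. Now apply Markov's inequality with $z=\sqrt{t\eps/|G|}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sub}}
We use the notation of Lemma~\ref{lem:levels}. For the upper bound, we explore each component from its vertex of largest weight.

\begin{proof}[Proof of Theorem~\ref{thm:sub}(a)]
Let $R=\sum_{k\geq0}(pA)^k$, and for $0<r\leq\chi$ let $u_r=u\one_{\{u\geq r\}}$. We have $(pA)^ku_r\leq u$. For $k\geq1$, Lemmas~\ref{lem:spectral}(c) and~\ref{lem:levels} also give $(pA)^ku_r\leq c^kr(\chi/r)^{q/2}$. Summing the smaller bound over $k$ shows that
\[
 Ru_r\leq O(1+\log(\chi/r))\,u
\]
on $\{u\geq r\}$. Outside this set we have $Ru_r=pARu_r$ and $pAu<u$, so a positive maximum of $Ru_r/u$ cannot be attained there. The inequality therefore holds everywhere.

Fix $j\geq0$ and let $r=2^{-j}\chi$. Since $u\min\{u,r\}=\int_0^ru_z\,dz$, there is a constant $C_1\geq1$ with $R(u\min\{u,r\})\leq C_1(j+1)ru$. Put
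\[
 b=\frac1{4C_1(j+1)r},\qquad f=bu+4b^2R(u\min\{u,r\})\leq2bu.
\]
On $V_r=\{u\leq r\}$ we have $f\leq1$ and $f\geq b+pAf+f^2$, and hence
\[
 e^b\prod_{y\in N(x)\cap V_r}(1+pf(y))\leq e^{f(x)-f(x)^2}\leq1+f(x).
\]
Consider the branching process in which a particle of type $x$ has, independently for each $y\in N(x)\cap V_r$, a child of type $y$ with probability $p$. By induction on the number of generations, its total size $T_x$ satisfies $\E e^{bT_x}\leq1+f(x)\leq2$. Moreover, $T_x$ dominates the order of the component of $x$ in $G_p[V_r]$.

Every component of $G_p$ is, for some $j$, the component in $G_p[V_r]$ of a vertex with $r/2<u(x)\leq r$. By Lemma~\ref{lem:levels} there are at most $\kappa2^{(j+1)q}$ such vertices. So for $y\geq1$,
\[
 \Pr[L(G_p)\geq y\chi]\leq\sum_{j\geq0}2\kappa2^{(j+1)q}\exp\Bigl(-\frac{2^jy}{4C_1(j+1)}\Bigr)=O(\kappa)\,e^{-y/(8C_1)},
\]
which implies the claim.
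\end{proof}

The extremal graph consists of layers whose sizes grow geometrically. We find a connected set containing $\Omega(\log\kappa)$ vertices of the first layer, and then count the paths from it to the last layer.

\begin{proof}[Proof of Theorem~\ref{thm:sub}(b)]
For a large constant $C_2$, let $\Theta=\max\{\theta,\frac12\log(n/(C_2\kappa))\}$. Write $\Theta=\theta_1+\dots+\theta_h$, where $\theta_i=\theta$ for $i<h$ and $0<\theta_h\leq\theta$. Then $\theta_1=\theta$ and $h=O(\log n)=O(\sqrt\kappa)$. Put $a_i=\lfloor\lambda e^{\theta_i}/2\rfloor$ and $b_i=\lfloor\lambda e^{-\theta_i}/2\rfloor$. These numbers are all at least $b_1$, which lies between $\kappa/4-1$ and $\kappa/2$.

Take layers $V_0,\dots,V_h$ with $|V_0|=b_1$ and $|V_i|=\lfloor a_i|V_{i-1}|/b_i\rfloor$. Join each vertex of $V_i$ to $b_i$ vertices of $V_{i-1}$, cycling through $V_{i-1}$, so that each vertex of $V_{i-1}$ has $a_i-1$ or $a_i$ neighbours in $V_i$. The resulting graph $G$ has maximum degree at most $\lambda\cosh\theta=\Delta$. The positive vector $z$ equal to $e^{-\theta_1-\dots-\theta_i}$ on $V_i$ satisfies $Az\leq\lambda z$, so $\lambda(G)\leq\lambda$. If $h=1$, then $|G|\leq\Delta\leq n$. Otherwise $|G|=O(\kappa e^{2\Theta})$, which is at most $n$ for large $C_2$. Thus $G\in\mathcal G$.

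Let $V'$ consist of half of $V_1$, and note that it is completely joined to $V_0$. A \emph{step} from $x\in V_0$ queries edges from $x$ to unused vertices of $V'$ until $\lceil pa_1/8\rceil$ of them are open. It then queries edges from the vertices found to unused vertices of $V_0$, until one is open. We have $pa_1=\Omega(1)$ and $p^2a_1b_1=\Omega(1)$, so a step succeeds with probability $\Omega(1)$ while half of each side is unused. Let $m=\lceil\gamma\log\kappa\rceil$ for a small constant $\gamma$, and make $\lceil\sqrt\kappa\rceil$ attempts to take $m-1$ consecutive steps from an unused vertex. As $p\leq1/\kappa$, these use only an $o(1)$ fraction of each side. Each attempt succeeds with probability at least $\kappa^{-1/2}$. So with probability at least $1/2$ we find a set $S\subseteq V_0$ of $m$ vertices in one component. Fix such a set. No edge of $G'=G-V'$ has been queried.

Call a walk on the integers \emph{good} if it starts at $0$, visits $0$ and $1$ only once, and ends on first reaching $h$, after at most $C_3h$ steps. The walk with up and down probabilities $ce^{\pm\theta_0}/2$ has positive drift, so it is good with probability $\Omega(1)$ if $C_3$ is large. Hence the sum of $(c/2)^k$ over good walks, where $k$ is the length, is $\Omega(e^{-\theta_0h})$. From each vertex of $S$, the number of paths in $G'$ whose layers follow a given good walk is at least
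\[
 \tfrac13(1-O(k/\kappa))^k(\lambda/2)^ke^\Theta=\Omega\bigl((\lambda/2)^ke^\Theta\bigr).
\]
So the expected number of open paths of this kind is $\Omega(me^{\Theta-\theta_0h})=\Omega(m(n/\kappa)^\alpha)$.

By Lemma~\ref{lem:spectral}(c), two distinct vertices are connected in $G_p$ with probability $O(1/\kappa)$. Fix one of our paths $\Pi$. Decreasing events are positively correlated by the Harris inequality \cite{Harris}. So with probability at least $(1-O(1/\kappa))^{(m+k)^2}=\Omega(1)$, no two vertices of $S\cup V(\Pi)$ are connected in $G'_p-E(\Pi)$. This event is independent of $\Pi$ being open. When both occur, $\Pi$ is the only open path in $G'$ from $S$ to its endpoint. Thus the expected number of vertices connected to $S$ is $\Omega(m(n/\kappa)^\alpha)$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
When $\kappa(G)$ is bounded, Theorem~\ref{thm:giant} gives the sharp constant with probability bounded away from zero, and $K_{s,n}$ shows that this probability need not tend to one. The complete graph might nevertheless be extremal on average.

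\begin{question}
Fix $c>1$ and let $p=c/\lambda(G)$. Is $\E L(G_p)\geq(\rho(c)-o(1))\lambda(G)$ as $\lambda(G)\to\infty$, even if $\kappa(G)$ stays bounded?
\end{question}

Theorem~\ref{thm:cycle}(a) is optimal for fixed $\eps$, but it has a worse power of $\eps$ than part (b).

\begin{question}
Can $\eps^4$ be replaced by $\eps^2$ in Theorem~\ref{thm:cycle}(a)?
\end{question}

Finally, Theorem~\ref{thm:sub} leaves two ranges of \cite[Question 5.2]{CMW} open. For $\kappa<\log^2n$ we have not proved a matching lower bound. For $p\Delta=1+o(1)$, applying the theorem with a slightly larger $\Delta$ (and large $\lambda$) bounds the components by $n^{o(1)}$, but we have not determined their order.

\end{document}
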